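\documentclass[a4paper]{article}

\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}

\begin{document}

\title{Finitely generated images of profinite groups:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof that every finitely generated abstract image of a profinite group is finite. Nikolov proved this for semisimple and nonuniversal groups, and Nikolov and Segal proved it in general. Our proof uses neither their theorems on products of commutators nor the openness of subgroups of finite index. It rests on a diagonal argument and two estimates for random lifts through a chief factor.
\end{abstract}

\section{Introduction}
Which countable groups are abstract images of profinite groups? Some infinite ones are, since a nonzero $\mathbb Q$-linear map $\mathbb Q_p\to\mathbb Q$ has infinite image on $\mathbb Z_p$. The Blaubeuren conjecture, recorded together with this example in \cite{N}, predicted that no infinite finitely generated group occurs. It is now a theorem, and our purpose is to prove it more simply.

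\begin{theorem}[Nikolov \& Segal, \cite{NS2}]\label{main}
Every finitely generated abstract image of a profinite group is finite.
\end{theorem}

The main result of Nikolov's paper \cite{N} is this statement for groups which are \emph{semisimple} (Cartesian products of nonabelian finite simple groups) or \emph{nonuniversal} (some finite group is involved in none of their finite continuous images). We shall not need either hypothesis.

After an easy reduction, the kernel of the homomorphism in question is dense and has countable index. The next result then takes us straight to pronilpotent groups, where a classical commutator identity finishes the proof.

\begin{proposition}\label{dense}
Let $G$ be a finitely generated profinite group and let $N$ be a dense normal subgroup of countable index. Then

(a) $N$ contains a finite set of topological generators of $G$, and

(b) $G=ND$ for some closed pronilpotent subgroup $D$ of $G$.
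\end{proposition}

The classification of finite simple groups enters only through two well-known facts. For a nonabelian finite simple group $S$, let $\delta(S)$ be the probability that two random elements fail to generate $S$, and put
\[ \eta(S)=\sum_{1\neq\theta\in\mathrm{Irr}(S)}\theta(1)^{-2}. \]

\begin{theorem}\label{simple}
(a) \textup{(\cite{AG}; \cite{Di,KL,LS1})} We have $\delta(S)<1$ for every $S$, and $\delta(S)\to0$ as $|S|\to\infty$.

(b) \textup{(Liebeck \& Shalev, \cite[Theorem 1.1]{LS2})} We have $\eta(S)\to0$ as $|S|\to\infty$.
\end{theorem}

For semisimple groups, \cite{N} also treats simple images which are not finitely generated. That result plays no part in our proof of Theorem \ref{main}, but it follows from the same lemmas.

\begin{proposition}[Nikolov, \cite{N}]\label{semi}
Every countable simple image of a semisimple profinite group is finite.
\end{proposition}

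\subsection{Earlier work}
The proof in \cite{N} quotes Segal's theorem on commutators in prosoluble groups \cite{Se}, Key Theorem (C) of \cite{NS1}, and the main theorem of \cite{NS1}, that subgroups of finite index in a finitely generated profinite group are open. It also describes the maximal normal subgroups of a semisimple group by ultrafilters.

The simplest complete proof previously known to us is that of \cite{NS2}, surveyed in \cite{Kl}. It goes through a stronger commutator theorem. This requires fixed-point estimates for primitive actions, a count of solutions of commutator equations in soluble normal subgroups, and a long analysis of twisted commutators in products of quasisimple groups. The openness of subgroups of finite index and a separate study of semisimple groups are then still needed.

We use none of these results. The commutator theorems deal with \emph{prescribed} generators and a \emph{prescribed} element to be expressed. When $N$ has countable index, a diagonal argument (Lemma \ref{diag}) allows us to choose both at random at each chief factor. It then suffices to succeed with probability tending to $1$, however slowly, and a second moment calculation gives this. We do not recover the uniform bounds of \cite{NS1,NS2} or their other consequences.

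Several ingredients are borrowed. Lifting an equation through chief factors, while keeping the conjugates that occur in it a generating set, is the method of \cite{Se,NS1,NS2}. The counting in Lemma \ref{diag} is familiar from work on translates of the Erd\H{o}s--Kakutani null set; see \cite{ES}, and \cite{Ab} for profinite groups. Lemma \ref{gen} starts from an argument of Gasch\"utz \cite{Ga} and is an easy variant of a theorem of Lucchini and Morini \cite{LM}. Lemma \ref{prod} combines a coset version of Frobenius' commutator formula with the Cauchy--Schwarz inequality, much as Garion and Shalev \cite{GS} do for commutators in a simple group. The subgroup $D$ imitates P.~Hall's system normalizers, and identity (\ref{stroud}) is due to Stroud.
\medskip

Section \ref{s2} deduces Theorem \ref{main} from Proposition \ref{dense}, which is proved in Section \ref{s3}. Proposition \ref{semi} is proved in Section \ref{s4}.

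\subsubsection*{Notation:}
We write $x^y=y^{-1}xy$, $[x,y]=x^{-1}x^y$ and $[G,y]=\{[x,y]\mid x\in G\}$. The conjugacy class of $x$ is $x^G$, the Frattini subgroup is $\Phi(G)$, and $G^{(k)}$ is the $k$-th Cartesian power. For $\mathbf z,\mathbf a\in G^{(k)}$ put
\[ \mathbf z^{\mathbf a}=(z_1^{a_1},\ldots,z_k^{a_k}),\qquad \pi(\mathbf z)=z_1z_2\cdots z_k. \]
A \emph{lift} of an element or tuple is a preimage under the relevant quotient map. Random choices from finite sets are uniform, and finite sets count as countable. Generation of a profinite group is meant topologically, and generation of its abstract images algebraically.

\section{Proof of Theorem \ref{main}}\label{s2}
Let $G$ be profinite and suppose that $f:G\to Q$ is an epimorphism with kernel $N$, where $Q$ is infinite and finitely generated.

Replace $G$ by the closed subgroup generated by lifts of finitely many generators of $Q$, and restrict $f$ to it. The closure $\overline N$ now has countable index in $G$, so it is open by the Baire category theorem. Hence $\overline N$ is a finitely generated profinite group. Its image has finite index in $Q$, so it is infinite and finitely generated. Thus, \emph{after passing to a closed subgroup, we may assume that $G$ is finitely generated and $N$ is dense.}

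By Proposition \ref{dense}(b), a closed pronilpotent subgroup $D$ maps onto $Q$. Repeating the reduction inside $D$, we may assume in addition that $G$ is pronilpotent. By Proposition \ref{dense}(a), $G$ is generated by elements $y_1,\ldots,y_k$ of $N$.

Any nilpotent group $\Gamma=\langle y_1,\ldots,y_k\rangle$ satisfies
\begin{equation}\label{stroud}
\Gamma'=[\Gamma,y_1]\cdots[\Gamma,y_k].
\end{equation}
To see this, let $\Gamma$ have class $c\geq2$. The maps $u\mapsto[u,y_j]$ are homomorphisms from $\gamma_{c-1}(\Gamma)$ to the central subgroup $\gamma_c(\Gamma)$, and their images generate it. Since $[ux,y_j]=[u,y_j][x,y_j]$ for $u\in\gamma_{c-1}(\Gamma)$ and $x\in\Gamma$, the identity for $\Gamma/\gamma_c(\Gamma)$ implies it for $\Gamma$.

By (\ref{stroud}), the closed subset $[G,y_1]\cdots[G,y_k]$ of $G$ contains $G'$ modulo every open normal subgroup, so it contains $G'$. It lies in $N$, so $Q$ is abelian and therefore maps onto $\mathbb Z$. The procyclic subgroup generated by a preimage of $1\in\mathbb Z$ now gives an epimorphism
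\[ \mathbb Z_2\times\prod_{p\text{ odd}}\mathbb Z_p\longrightarrow\mathbb Z. \]
The first factor is $3$-divisible and the second is $2$-divisible, so both map to $0$. This is a contradiction. $\square$

\section{Proof of Proposition \ref{dense}}\label{s3}
The hypothesis of countable index is used only through the following lemma.

\begin{lemma}\label{diag}
Let $L$ be a profinite group and let $L_0\geq L_1\geq\cdots$ be open normal subgroups with trivial intersection. Let $X_i\subseteq L/L_i$ be nonempty sets such that $X_{i+1}$ maps into $X_i$. Suppose that, for each element of $X_i$, a random lift to $L/L_{i+1}$ lies in $X_{i+1}$ with probability at least $1-\epsilon_i$, where $\epsilon_i\to0$.

If $K$ is a dense normal subgroup of countable index in $L$, then every coset $C$ of $K$ contains an element $x$ with $xL_i\in X_i$ for all $i$.
\end{lemma}

\textbf{Proof:} List the cosets of $K$ as $C_1,C_2,\ldots$, allowing repetitions. Choose $i_1<i_2<\cdots$ so that $\epsilon_i<1/m$ for $i\geq i_m$. We construct compatible elements $u_i\in L/L_i$ $(i\geq i_1)$ and elements $t_m\in L$ such that
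\[ t_mC_m=C\qquad\text{and}\qquad t_mu_i\in X_i\ \text{ for all } i\geq i_m. \]
Start with any $u_{i_1}$. On reaching the level $i=i_m$, choose $t_m$ with $t_mC_m=C$ and $t_mu_i\in X_i$. This is possible because the first condition defines a coset of $K$, which is dense. To pass from $i$ to $i+1$, where $i_m\leq i<i_{m+1}$, note that each of the $m$ conditions
\[ t_1u_{i+1}\in X_{i+1},\ \ldots,\ t_mu_{i+1}\in X_{i+1} \]
excludes a proportion less than $1/m$ of the lifts $u_{i+1}$ of $u_i$. So some lift satisfies them all.

The sequence $(u_i)$ defines an element $u\in L$. It belongs to some $C_m$, and we take $x=t_mu$. $\square$
\bigskip

We also need two estimates, which are proved in Sections \ref{sgen} and \ref{sprod}. In both, $\Gamma$ is a finite $d$-generated group, $M$ is a minimal normal subgroup of $\Gamma$, and $k=d+5$. Thus $M$ is abelian or $M\simeq S^{(n)}$ with $S$ nonabelian simple. Fix a generating $k$-tuple $\mathbf y$ of $\Gamma/M$, let $\mathbf z\in\Gamma^{(k)}$ be a random lift of $\mathbf y$, and let $q$ be the probability that $\mathbf z$ generates $\Gamma$.

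\begin{lemma}\label{gen}
If $M$ is abelian then $q\geq1-|M|^{-1}$. If $M\simeq S^{(n)}$ is nonabelian then $q\geq1-\delta(S)^n-|M|^{-1/2}$.
\end{lemma}

Consider the following subset of the coset $\pi(\mathbf z)M$:
\[ A(\mathbf z)=\{\pi(\mathbf z^{\mathbf a})\mid \mathbf a\in M^{(k)}\text{ and }\mathbf z^{\mathbf a}\text{ generates }\Gamma\}. \]

\begin{lemma}\label{prod}
Suppose that $M$ is not central in $\Gamma$. Then
\[ \frac{\E|A(\mathbf z)|}{|M|}\geq\frac{q^2}{Z}, \]
where $Z=1$ if $M$ is abelian, and $Z=1+4^{1-n}\eta(S)$ if $M\simeq S^{(n)}$ is nonabelian.
\end{lemma}

Theorem \ref{simple} implies that $\sup_S\delta(S)<1$ and $\sup_S\eta(S)<\infty$. So $\delta(S)^n$ and $4^{1-n}\eta(S)$ are small as soon as either $n$ or $|S|$ is large. Hence, uniformly in $\Gamma$ and $\mathbf y$,
\begin{equation}\label{limit}
q\to1\quad\text{and}\quad Z\to1\qquad\text{as }|M|\to\infty.
\end{equation}

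\textbf{Proof of Proposition \ref{dense}.}
We may assume that $G$ is infinite. Let it be generated by $d$ elements and put $k=d+5$. Choose open normal subgroups $G=G_0>G_1>\cdots$ with trivial intersection such that each $M_i=G_i/G_{i+1}$ is a chief factor of $G$. Write $\Gamma_i=G/G_i$.
\medskip

\textbf{Step 1:} \emph{The subgroup $D$.}

We choose nilpotent subgroups $D_i\leq\Gamma_i$ such that $D_{i+1}$ maps onto $D_i$, starting from $D_0=1$. If $M_i$ is central in $\Gamma_{i+1}$, let $D_{i+1}$ be the full preimage of $D_i$. It is nilpotent and contains $M_i$. Otherwise let $D_{i+1}$ be minimal among the subgroups of $\Gamma_{i+1}$ with image $D_i$. Minimality gives $D_{i+1}\cap M_i\leq\Phi(D_{i+1})$, so $D_{i+1}$ is again nilpotent. Put $D=\varprojlim D_i\leq G$.
\medskip

\textbf{Step 2:} \emph{The sets $X_i$.}

Let $X_i$ consist of those $(x_0,x_1,\ldots,x_k)\in\Gamma_i^{(k+1)}$ for which $x_1,\ldots,x_k$ have respective conjugates $y_1,\ldots,y_k$ satisfying
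\begin{equation}\label{X}
\langle y_1,\ldots,y_k\rangle=\Gamma_i\qquad\text{and}\qquad x_0\in y_1\cdots y_kD_i.
\end{equation}
Clearly $X_i$ is nonempty and $X_{i+1}$ maps into $X_i$. We check the remaining condition of Lemma \ref{diag}.

Take an element of $X_i$, with $y_j=x_j^{c_j}$ and $x_0=\pi(\mathbf y)e$, $e\in D_i$, as in (\ref{X}). Fix lifts $\tilde c_j\in\Gamma_{i+1}$ and $\tilde e\in D_{i+1}$. For a random lift $(\tilde x_0,\ldots,\tilde x_k)$ of our element put
\[ z_0=\tilde x_0\tilde e^{-1},\qquad z_j=\tilde x_j^{\,\tilde c_j}\quad(1\leq j\leq k). \]
Then $\mathbf z=(z_1,\ldots,z_k)$ and $z_0$ are independent random lifts of $\mathbf y$ and $\pi(\mathbf y)$. If $M_i$ is central, then $M_i\leq D_{i+1}$, and so our lift lies in $X_{i+1}$ whenever $\mathbf z$ generates $\Gamma_{i+1}$. This has probability $q$. If $M_i$ is not central, our lift lies in $X_{i+1}$ whenever $z_0\in A(\mathbf z)$. By Lemma \ref{prod} this has probability at least $q^2/Z$.

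If $M_i\leq\Phi(\Gamma_{i+1})$, then $M_i$ is abelian and $q=1$, so every lift lies in $X_{i+1}$. For any other $i$, a maximal subgroup of $\Gamma_{i+1}$ not containing $M_i$ gives an open subgroup of $G$, of index at most $|M_i|$, which contains $G_{i+1}$ but not $G_i$. Different values of $i$ give different subgroups, and $G$ has only finitely many open subgroups of each index. So each value of $|M_i|$ occurs for only finitely many such $i$. By (\ref{limit}) we may therefore take $\epsilon_i\to0$.
\medskip

\textbf{Step 3:} \emph{Conclusion.}

Let $g\in G$. Apply Lemma \ref{diag} with $L=G^{(k+1)}$, $L_i=G_i^{(k+1)}$, $K=N^{(k+1)}$ and $C=gN\times N^{(k)}$. We obtain $x_0\in gN$ and $x_1,\ldots,x_k\in N$ such that $(x_0,\ldots,x_k)$ maps into every $X_i$. The sets
\[ \{\mathbf y\in x_1^G\times\cdots\times x_k^G\mid (\ref{X})\text{ holds modulo }G_i\} \]
are closed, nonempty and decreasing, so they have a common point $\mathbf y$. Its entries lie in $N$ and generate $G$, which proves (a). Also $x_0\in\pi(\mathbf y)D\subseteq ND$, so $g\in ND$. This proves (b). $\square$

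\subsection{Proof of Lemma \ref{gen}}\label{sgen}
For a subgroup $H$ with $HM=\Gamma$, let $\phi(H)$ be the number of lifts of $\mathbf y$ which generate $H$. Counting the lifts that lie in $H^{(k)}$ gives
\[ \sum_{J\leq H,\ JM=\Gamma}\phi(J)=|H\cap M|^k. \]
By induction on $|H|$, the number $\phi(H)$ does not depend on the generating tuple $\mathbf y$. Hence neither does $q$, and we may assume that $y_1,\ldots,y_d$ generate $\Gamma/M$ and the other five entries are trivial.

Fix $z_1,\ldots,z_d$ and put $H=\langle z_1,\ldots,z_d\rangle$, so that $HM=\Gamma$. The entries $z_{d+1},\ldots,z_{d+5}$ are independent random elements of $M$. They lie in $B=\langle\mathbf z\rangle\cap M$, which is normalized by $H$, and $\mathbf z$ generates $\Gamma$ exactly when $B=M$.

If $M$ is abelian then $B$ is normal in $\Gamma$, so $B=M$ whenever $z_{d+1}\neq1$. This gives the first bound.

Now let $M=S_1\times\cdots\times S_n$ with $S_i\simeq S$. The group $H$ permutes the factors transitively. With probability $1-\delta(S)^n$, the pair $z_{d+1},z_{d+2}$ projects to a generating pair of some $S_i$, and then $B$ projects onto every factor. Suppose that this happens but $B\neq M$. A proper subdirect product of nonabelian simple groups has two coordinates linked by an isomorphism. So for some $i\neq j$ and some isomorphism $\alpha:S_i\to S_j$ we have
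\[ B\leq B_\alpha:=\bigcap_{h\in H}\{m\in M\mid m_j=\alpha(m_i)\}^h. \]
By transitivity, every coordinate of $B_\alpha$ is linked to another one, so $|B_\alpha|\leq|M|^{1/2}$. As $S$ is $2$-generated, the number of choices for $\alpha$ is at most $n^2|S|^2\leq|M|^2$. The probability that some $B_\alpha$ contains all five of $z_{d+1},\ldots,z_{d+5}$ is therefore at most $|M|^2|M|^{-5/2}=|M|^{-1/2}$. $\square$

\subsection{Proof of Lemma \ref{prod}}\label{sprod}
Let $\mathbf a,\mathbf a'\in M^{(k)}$ be random, independent of each other and of $\mathbf z$. For fixed $\mathbf z$, let $\mu_{\mathbf z}$ be the distribution of $\pi(\mathbf z^{\mathbf a})$. Put
\[ \kappa=\E\sum_{g\in\Gamma}\mu_{\mathbf z}(g)^2=\Prob\bigl(\pi(\mathbf z^{\mathbf a})=\pi(\mathbf z^{\mathbf a'})\bigr)=\Prob\bigl(\pi(\mathbf z^{\mathbf a})=\pi(\mathbf z)\bigr). \]
The last equality holds because conjugating the entries by elements of $M$ permutes the lifts of $\mathbf y$. For the same reason $\mathbf z^{\mathbf a}$ generates $\Gamma$ with probability $q$. By the Cauchy--Schwarz inequality,
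\[ q^2\leq\Bigl(\E\sum_{g\in A(\mathbf z)}\mu_{\mathbf z}(g)\Bigr)^2\leq\kappa\,\E|A(\mathbf z)|. \]
It remains to show that $\kappa|M|\leq Z$.

Put $t_j=z_j^{z_{j+1}\cdots z_k}$ and $b_j=a_j^{z_{j+1}\cdots z_k}$. Writing $z_j^{a_j}=z_j[z_j,a_j]$ and collecting the $z_j$ on the left, we get
\[ w:=\pi(\mathbf z)^{-1}\pi(\mathbf z^{\mathbf a})=[t_1,b_1]\cdots[t_k,b_k]\in M. \]
The elements $z_k,z_{k-1},\ldots,z_1$ can be recovered in turn as words in the $t_j$. So $\mathbf t$ is a random lift of a fixed generating tuple $(s_1M,\ldots,s_kM)$ of $\Gamma/M$, and $\mathbf b$ is an independent random element of $M^{(k)}$. In particular the $k$ commutators are independent.

Let $\rho$ be an irreducible complex representation of $M$ with character $\chi$. For $s\in\Gamma$ define $\chi^s\in\mathrm{Irr}(M)$ by $\chi^s(b)=\chi(b^s)$. For $m,b\in M$ we have $[sm,b]=((b^s)^{-1})^m\,b$. Averaging first over $m$ and then over $b$, and using Schur's lemma each time, gives
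\[ \E_{m,b}\,\rho([sm,b])=\E_b\,\frac{\overline{\chi^s(b)}}{\chi(1)}\,\rho(b)=\frac{\langle\chi,\chi^s\rangle}{\chi(1)^2}\,\mathrm{Id}. \]
Thus $\E\chi(w)=\chi(1)^{1-2k}$ if $\chi$ is fixed by all the $s_j$, that is, by $\Gamma$. Otherwise $\E\chi(w)=0$. Decomposing the regular character of $M$, we find
\[ \kappa|M|=|M|\,\Prob(w=1)=\sum_{\chi\in\mathrm{Irr}(M)}\chi(1)\,\E\chi(w)=\sum_{\chi\ \Gamma\text{-invariant}}\chi(1)^{2-2k}. \]

If $M$ is abelian, an invariant irreducible character is trivial on $[M,\Gamma]=M$, so the sum is $1$. If $M\simeq S^{(n)}$, then $\Gamma$ is transitive on the factors, so an invariant irreducible character $\theta_1\otimes\cdots\otimes\theta_n$ is determined by $\theta_1$ and has degree $\theta_1(1)^n$. Since $k\geq2$, and $\theta(1)\geq2$ for $\theta\neq1$, the sum is at most
\[ 1+\sum_{1\neq\theta\in\mathrm{Irr}(S)}\theta(1)^{-2n}\leq1+4^{1-n}\eta(S). \]
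This proves Lemma \ref{prod} and completes the proof of Theorem \ref{main}. $\square$

\section{Proof of Proposition \ref{semi}}\label{s4}
Write $G=\prod_iT_i$, where $T_i$ is a nontrivial Cartesian power of $S_i$ and the simple groups $S_1,S_2,\ldots$ are pairwise nonisomorphic. Let $Q=G/N$ be countable and simple.
\medskip

\textbf{Case 1.} Some $T_i=S^I$ is not contained in $N$.

Then $S^I$ maps onto $Q$, and $Q$ is nonabelian because $S^I$ is perfect. Given $x\in S^I$, partition $I$ into the finitely many sets $I_s$ on which $x$ takes the value $s\in S$. The normal subgroups $S^{I_s}$ commute with each other, so exactly one of them has nontrivial image in $Q$. Hence $x$ has the same image as a constant function, and $|Q|\leq|S|$.
\medskip

\textbf{Case 2.} Every $T_i$ is contained in $N$.

Since $N\neq G$ there are infinitely many $S_i$, so $|S_i|\to\infty$. Apply Lemma \ref{prod} and (\ref{limit}) with $\Gamma=M=S_i$ and $k=7$. With probability tending to $1$, the product of the conjugacy classes of seven random elements covers more than half of $S_i$. Two subsets of that size have product $S_i$. So the density of
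\[ Y_i=\{\mathbf z\in S_i^{(14)}\mid z_1^{S_i}\cdots z_{14}^{S_i}=S_i\} \]
in $S_i^{(14)}$ tends to $1$. After factoring out finitely many $T_i$, we may assume that no $Y_i$ is empty.

Embed each $S_i$ diagonally in $T_i$ and put $\Delta=\prod_iS_i\leq G$. Then $N\cap\Delta$ is a dense normal subgroup of countable index in $\Delta$. Apply Lemma \ref{diag} with $L=\Delta^{(14)}$, $K=C=(N\cap\Delta)^{(14)}$ and $X_i=Y_1\times\cdots\times Y_i$. It gives a tuple $(x_1,\ldots,x_{14})\in K$ which projects into every $Y_i$. Working in each coordinate of $G$ separately, we obtain $G=x_1^G\cdots x_{14}^G\subseteq N$. So this case does not occur. $\square$

\begin{thebibliography}{99}

\bibitem{Ab} M. Ab\'ert, Less than continuum many translates of a compact nullset may cover any infinite profinite group, arXiv:math/0703726.

\bibitem{AG} M. Aschbacher and R. Guralnick, Some applications of the first cohomology group, \emph{J. Algebra} 90 (1984), 446--460.

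\bibitem{Di} J. D. Dixon, The probability of generating the symmetric group, \emph{Math. Z.} 110 (1969), 199--205.

\bibitem{ES} M. Elekes and J. Stepr\=ans, Less than $2^\omega$ many translates of a compact nullset may cover the real line, \emph{Fund. Math.} 181 (2004), 89--96.

\bibitem{GS} S. Garion and A. Shalev, Commutator maps, measure preservation, and $T$-systems, \emph{Trans. Amer. Math. Soc.} 361 (2009), 4631--4651.

\bibitem{Ga} W. Gasch\"utz, Zu einem von B. H. und H. Neumann gestellten Problem, \emph{Math. Nachr.} 14 (1955), 249--252.

\bibitem{KL} W. M. Kantor and A. Lubotzky, The probability of generating a finite classical group, \emph{Geom. Dedicata} 36 (1990), 67--87.

\bibitem{Kl} B. Klopsch, Abstract quotients of profinite groups, after Nikolov and Segal, arXiv:1601.00343.

\bibitem{LS1} M. W. Liebeck and A. Shalev, The probability of generating a finite simple group, \emph{Geom. Dedicata} 56 (1995), 103--113.

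\bibitem{LS2} M. W. Liebeck and A. Shalev, Fuchsian groups, finite simple groups and representation varieties, \emph{Invent. Math.} 159 (2005), 317--367.

\bibitem{LM} A. Lucchini and F. Morini, On the probability of generating finite groups with a unique minimal normal subgroup, \emph{Pacific J. Math.} 203 (2002), 429--440.

\bibitem{N} N. Nikolov, Strange images of profinite groups, arXiv:0901.0244.

\bibitem{NS1} N. Nikolov and D. Segal, On finitely generated profinite groups, I and II, \emph{Ann. of Math.} 165 (2007), 171--238 and 239--273.

\bibitem{NS2} N. Nikolov and D. Segal, Generators and commutators in finite groups; abstract quotients of compact groups, \emph{Invent. Math.} 190 (2012), 513--602.

\bibitem{Se} D. Segal, Closed subgroups of profinite groups, \emph{Proc. London Math. Soc.} 81 (2000), 29--54.

\end{thebibliography}

\end{document}
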